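\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\def\SC{{\rm SC}}\def\LP{{\rm LP}}\def\DP{{\rm DP}}\def\OPT{{\rm OPT}}
\def\E{\mathbb{E}}\def\Prb{\mathbb{P}}\def\Var{{\rm Var}}
\def\cS{\mathcal{S}}\def\cX{\mathcal{X}}\def\cY{\mathcal{Y}}
\def\cC{\mathcal{C}}\def\cJ{\mathcal{J}}\def\cT{\mathcal{T}}\def\cB{\mathcal{B}}
\def\cSh{\widehat{\mathcal{S}}}\def\Sh{\widehat{S}}\def\sh{\widehat{s}}
\def\dbf{{\bf d}}
\newcommand{\I}[1]{\mathbb{I}\{#1\}}

\title{Sharp Tightness of Linear Programming based Converses for Lossy Joint Source-Channel Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Jose and Kulkarni derived converses for finite blocklength lossy joint source-channel coding from particular dual feasible points of a linear programming (LP) relaxation. We evaluate the strongest converse implied by this relaxation and determine how far it can be from the true optimum, for arbitrary finite sources, channels and distortion measures. If the converse allows a distortion level to be met with probability $v$, then some code meets it with probability at least $(1-o(1))\,v\ln\ln(1/v)/\ln(1/v)$ as $v\to0$. This is best possible, including the leading constant, so the constant-factor guarantee known for channel coding does not extend to lossy joint source-channel coding. Unless ${\rm P}={\rm NP}$, no converse computable in polynomial time has an asymptotically better guarantee. The order of the gap is found for every $v$ and every number of additional noiseless bits. For any distortion measure with values in $[0,1]$ and optimal expected distortion $1-\psi$, the LP value is at least $1-\psi(\ln(1/\psi)+5/2)$, and $5/2$ cannot be replaced by a number below $1$.
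\end{abstract}
\begin{IEEEkeywords}
Converses, lossy joint source-channel coding, linear programming relaxation, non-signaling codes, integrality gap, hardness of approximation.
\end{IEEEkeywords}

\section{Introduction}
A source $S$ with law $P(s)$ is to be sent over a channel $P(y|x)$ and reproduced as $\Sh$. The best code solves
\[
(\SC)\qquad \min_{f,g}\ \E[\kappa(S,\Sh)]\quad\text{subject to}\quad X=f(S),\ \ \Sh=g(Y).
\]
The alphabets $\cS,\cX,\cY,\cSh$ are finite and otherwise arbitrary, so every finite blocklength is covered. The loss $\kappa$ takes values in $[0,1]$. Our main concern is the \emph{excess distortion} loss $\kappa(s,\sh)=\I{d(s,\sh)>\dbf}$, where $d$ is a distortion measure and $\dbf$ a distortion level.

Jose and Kulkarni \cite{JK} relaxed SC to a linear program LP, with dual DP. Their main theorem \cite[Theorem V.3]{JK} and its refinement \cite[Theorem V.8]{JK} exhibit feasible points of DP, built from the tilted information, that improve on the converse of Kostina and Verd\'u \cite{KV}. These bounds are tight to second order for regular memoryless systems \cite{KV,WIK}. The relaxation is also exact for probabilistically matched pairs under expected distortion \cite{JK,DK}. Neither fact says how good the converse is for a general system.

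For channel coding that question has been answered. There LP is the meta-converse of Polyanskiy, Poor and Verd\'u \cite{PPV}, as shown by Matthews \cite{Mat}. Barman and Fawzi \cite{BF} proved that a code always attains a fraction $1-1/e$ of the LP success probability, that this fraction is optimal, and that a better approximation is NP-hard. Guarantees of a similar kind are known for channel simulation \cite{OFB}, and closely matching one-shot bounds for lossy source coding and for lossless joint source-channel coding appear in \cite{EF}. For a lossy source over a noisy channel there are general achievability bounds \cite{KV,LA}, but we know of none that has been shown to match a converse on all systems. This paper supplies one and finds the optimal factor.

\subsection{Main Results}
Write $\psi=1-\OPT(\SC)$ and $\psi_\LP=1-\OPT(\DP)$, so that the converse reads $\psi\le\psi_\LP$. Let $\psi_K$ be the value of $\psi$ when the encoder may also send one of $K$ symbols noiselessly; thus $\psi_1=\psi$.

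We first write $\OPT(\DP)$ for the excess distortion loss as an explicit converse (Theorem~\ref{thm:exact}). It contains the bounds of \cite{JK}, and it can be arbitrarily close to $1$ when those bounds are trivial.

Our main result (Theorem~\ref{thm:main}) is a matching achievability statement. Let
\begin{equation}\label{eq:G}
G_K(v)=\inf\{\psi_K:\ \text{excess distortion systems with }\psi_\LP\ge v\}.
\end{equation}
We show that
\[
G_1(v)=(1+o(1))\,\frac{v\,\ln\ln(1/v)}{\ln(1/v)}\qquad(v\to0),
\]
and we determine $v/G_K(v)-1$ up to universal constant factors for all $v$ and $K$. Unless ${\rm P}={\rm NP}$, neither result can be improved by replacing LP with another converse computable in polynomial time (Corollary~\ref{cor:any}). This applies in particular to any fixed number of further lift-and-project rounds.

For an arbitrary loss we prove (Theorem~\ref{thm:gen})
\[
\psi\ \le\ \psi_\LP\ \le\ \psi\left(\tfrac52+\ln\tfrac1\psi\right),
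\]
and construct systems that approach $\psi_\LP=\psi(1+\ln\frac1\psi)$. The latter curve is the exact worst case, over the whole range, in the limit of many additional bits.

\subsection{Rounding the LP Relaxation}
All our codes use the Poisson matching rule of Li and Anantharam \cite{LA}. The difficulty lies in choosing its weights. An LP solution uses a different input law for each source letter and a different reproduction law for each channel output, and these must be merged into one codebook.

For excess distortion we group source letters by their success probability in the LP solution and apply the minimax theorem to each group. The resulting code gives unequal protection to classes of letters, in the spirit of Csisz\'ar \cite{Csi}. For an arbitrary loss the weights come from Lagrange multipliers and a fixed point, and are controlled by a form of Landau's inequality for tournament scores \cite{Lan}. The hard instances adapt Feige's reduction for maximum coverage \cite{Fei} so that many classes of source letters compete for the same channel outputs.

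\subsection{Outline}
Section~\ref{sec:pre} recalls the relaxation and the matching rule. Section~\ref{sec:exact} evaluates DP. Section~\ref{sec:round} states the main theorem and proves its achievability part, and Section~\ref{sec:sharp} proves that it is sharp. Section~\ref{sec:gen} treats an arbitrary loss, and Section~\ref{sec:con} concludes. Two longer proofs are in the appendices.

\section{Preliminaries}\label{sec:pre}
\subsection{Notation}
A \emph{system} consists of a source, a channel and a loss. We put $u=1-\kappa$, $[n]=\{1,\dots,n\}$ and $t^+=\max\{t,0\}$. For a nonnegative function $a$ on a finite set, $|a|$ is the sum of its values. For the excess distortion loss, $B(s)=\{\sh:d(s,\sh)\le\dbf\}$, and $\sh$ \emph{covers} $s$ if $\sh\in B(s)$. The function
\[
h(a,b)=\frac{ab}{a+b}\quad(a,b\ge0),\qquad h(0,0)=0,
\]
is nondecreasing in each argument, concave and positively homogeneous.

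\subsection{The LP relaxation}
A feasible point of LP consists of laws $p_s$ on $\cX$, laws $q_y$ on $\cSh$, and, for each $(s,y)$, a coupling $W_{s,y}$ of $p_s$ and $q_y$. Then
\begin{equation}\label{eq:lp}
\psi_\LP=\max\sum_{s,x,y,\sh}P(s)P(y|x)\,u(s,\sh)\,W_{s,y}(x,\sh).
\end{equation}
In \cite{JK} the constraints $p_s(x)+q_y(\sh)-W_{s,y}(x,\sh)\le1$ are also imposed. They are redundant, since the left side is the probability under $W_{s,y}$ that $X=x$ or $\Sh=\sh$. Hence LP is exactly the optimization over non-signaling codes, and $\OPT(\SC)\ge\OPT(\LP)=\OPT(\DP)$.

\subsection{Poisson matching}
The following is the Poisson matching lemma of \cite{LA} in the form we need. For nonnegative functions $a_s$ $(s\in\cS)$ and $b_y$ $(y\in\cY)$ on $\cX\times\cSh$, define
\[
J(a,b)=\sum_{s,x,y,\sh}P(s)P(y|x)\,u(s,\sh)\,h\big(a_s(x,\sh),b_y(x,\sh)\big).
\]
\begin{lemma}\label{lem:pml}
If $|a_s|\le1$ for all $s$ and $|b_y|\le K$ for all $y$, then $\psi_K\ge J(a,b)$.
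\end{lemma}
\begin{IEEEproof}
Attach independent unit exponential variables $E_{x,\sh,k}$ to the triples in $\cX\times\cSh\times[K]$. Given $s$, the encoder selects the triple minimizing $E_{x,\sh,k}/a_s(x,\sh)$ and sends $(x,k)$. Given $(y,k)$, the decoder selects, among triples with last entry $k$, the one minimizing $E_{x,\sh,k}/b_y(x,\sh)$, and outputs its $\sh$. A party whose weights all vanish acts arbitrarily.

Fix $s$, $y$ and a triple $(x,\sh,k)$ whose two weights $a_0,b_0$ are positive. For each triple, divide its encoder weight by $a_0$ and its decoder weight by $b_0$, and take the larger ratio. (The decoder weight is zero if the last entry is not $k$.) Let $R$ be the sum of these ratios, so that $R\le K|a_s|/a_0+|b_y|/b_0\le K/h(a_0,b_0)$. Both parties select the fixed triple with probability $\int_0^\infty e^{-tR}dt\ge h(a_0,b_0)/K$. Summing over triples shows that the expected value of $u$ is at least $J(a,b)$. Some realization of the exponential variables gives a deterministic code at least as good.
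\end{IEEEproof}

\section{The Strongest Converse Implied by DP}\label{sec:exact}
Until Section~\ref{sec:gen} the loss is the excess distortion loss. Call a family of nonnegative functions $r_s$ on $\cX\times\cY$ \emph{admissible} if, for some laws $p_s$ and $q_y$,
\begin{equation}\label{eq:adm}
r_s(x,y)\le p_s(x),\qquad \sum_x r_s(x,y)\le q_y(B(s)).
\end{equation}
Put $\sigma(s)=\sum_{x,y}P(y|x)r_s(x,y)\in[0,1]$. Then
\begin{equation}\label{eq:sigma}
\psi_\LP=\max_{r\ \rm admissible}\E[\sigma(S)].
\end{equation}
Indeed, a feasible point of LP gives the admissible family $r_s(x,y)=\sum_{\sh\in B(s)}W_{s,y}(x,\sh)$. Conversely, given $r$, place mass $r_s(x,y)q_y(\sh)/q_y(B(s))$ on each $(x,\sh)$ with $\sh\in B(s)$ (no mass if $q_y(B(s))=0$), and couple the remaining parts of the two marginals arbitrarily.

\begin{theorem}[Exact value of DP]\label{thm:exact}
For any code,
\begin{align}
\Prb[d(S,\Sh)>\dbf]\ \ge\ \OPT(\DP)=\max_{\phi}\Big\{&\sum_sP(s)\min_x\sum_y\min\{P(y|x),\phi(s,y)\}\nonumber\\
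&-\sum_y\max_{\sh}\sum_sP(s)\phi(s,y)\I{d(s,\sh)\le\dbf}\Big\},\label{eq:exact}
\end{align}
where the maximum is over all $\phi:\cS\times\cY\to[0,\infty)$.
\end{theorem}
\begin{IEEEproof}
Fix $p,q,s,y$. By linear programming duality, the maximum of $\sum_xP(y|x)r_s(x,y)$ under \eqref{eq:adm} is
\[
\min_{0\le\phi\le1}\Big\{\phi\,q_y(B(s))+\sum_xp_s(x)\big(P(y|x)-\phi\big)^+\Big\}.
\]
Multiply by $P(s)$ and sum over $s,y$. The resulting expression is linear in $(p,q)$ and convex in $(\phi(s,y))$, so the maximum and minimum may be exchanged. The maximum over $p_s,q_y$ is then attained at point masses. The identity $\sum_y(P(y|x)-\phi(s,y))^+=1-\sum_y\min\{P(y|x),\phi(s,y)\}$ gives \eqref{eq:exact}. Values of $\phi$ above $1$ do not increase the braces.
\end{IEEEproof}

This elementary formula extends that of \cite{Mat} for channel coding and the meta-converse of \cite{JK2} for lossy source coding.

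\begin{remark}[Recovering the Jose--Kulkarni converses]\label{rem:rec}
The bounds of \cite{JK} use the tilted information $\jmath_S(s,\dbf)$, a scalar $\gamma$, a decomposition $P(y|x)=\sum_{t=1}^TP(t|x)P(y|x,t)$ and laws $\bar P_1,\dots,\bar P_T$ on $\cY$. Take $\phi(s,y)=e^{\jmath_S(s,\dbf)-\gamma}\sum_t\bar P_t(y)$. Then
\[
\min\{P(y|x),\phi(s,y)\}\ge\sum_tP(t|x)\min\{P(y|x,t),e^{\jmath_S(s,\dbf)-\gamma}\bar P_t(y)\},
\]
and the second sum in \eqref{eq:exact} equals $T\max_{\sh}\E[e^{\jmath_S(S,\dbf)-\gamma}\I{d(S,\sh)\le\dbf}]$. This gives \cite[Theorem V.8]{JK}, and hence \cite[Theorem V.3]{JK}.
\end{remark}

\begin{remark}[Tilted information does not suffice]
Let $S$ be uniform on $[N]$ and let the channel be noiseless with $M\ge2$ symbols, where $M$ divides $N$. Use Hamming distortion, with $\dbf\in(0,1-1/N)$ chosen so that $R(\dbf)<\ln M$. Add one reproduction letter with distortion $\dbf$ from each $s\le N/M$ and infinite distortion from the others. Since $e^{R(\dbf)}/M<1$, the Kuhn--Tucker conditions for $R(\dbf)$ show that the new letter is unused, so $\jmath_S(s,\dbf)$ is constant. The function $\phi$ of Remark~\ref{rem:rec} then depends on $y$ only, and the braces in \eqref{eq:exact} are at most $\min_y\phi(y)-\frac1M\sum_y\phi(y)\le0$. In contrast, $\phi(s,y)=\I{s>N/M}$ gives $1-1/M-M/N$.
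\end{remark}

\section{Matching Achievability for the Excess Distortion Probability}\label{sec:round}
Recall $G_K$ from \eqref{eq:G}. The following is our main result.

\begin{theorem}[Sharp tightness of DP]\label{thm:main}
Let $K\ge1$ be an integer, let $v\in(0,1]$, and put $\lambda=\frac1K\ln\frac1v$. As $\lambda\to\infty$, uniformly in $K$,
\begin{equation}\label{eq:main1}
\frac{v}{G_K(v)}=(1+o(1))\frac{\lambda}{\ln\lambda}.
\end{equation}
Moreover, there are universal constants $C_1,C_2>0$ such that for all $K$ and $v$,
\begin{equation}\label{eq:main2}
C_1\Delta\le\frac{v}{G_K(v)}-1\le C_2\Delta,\qquad\text{where}\quad\Delta=\frac1K+\sqrt\lambda+\frac{\lambda}{\ln(e+\lambda)}.
\end{equation}
\end{theorem}

This section proves the upper bounds on $v/G_K(v)$. They rest on the following way of turning an LP solution into a code.

\begin{theorem}[Rounding]\label{thm:round}
Let $r$ be admissible. Let $\tau_i\in(0,1]$ and $K_i>0$ be finitely or countably many real numbers with $\sum_iK_i\le K$. Assign to each letter $s$ of a set $\cS_0\subseteq\cS$ an index $i(s)$ with $\tau_{i(s)}\le\sigma(s)$. Then
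\begin{equation}\label{eq:round}
\psi_K\ \ge\ \sum_{s\in\cS_0}\frac{P(s)\,\sigma(s)}{\sigma(s)/\tau_{i(s)}+1/K_{i(s)}}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
Let $\mathcal R_i$ be the set of $r'\ge0$ on $\cX\times\cY$ such that $\sum_{x,y}P(y|x)r'(x,y)\ge\tau_i$ and $r'(x,y)\le p(x)$ for some law $p$. This set is nonempty, compact and convex. Put
\[
t_i=\min_{r'\in\mathcal R_i}\max_y\sum_xr'(x,y)>0,
\]
and let $r^i$, with law $p^i$, attain the minimum. By the minimax theorem there is a law $\nu_i$ on $\cY$ with $\sum_{x,y}\nu_i(y)r'(x,y)\ge t_i$ for all $r'\in\mathcal R_i$. Let $Q_i=\sum_y\nu_i(y)q_y$. If $\sigma(s)\ge\tau_i$, then $(\tau_i/\sigma(s))\,r_s\in\mathcal R_i$, and \eqref{eq:adm} gives
\begin{equation}\label{eq:ball}
Q_i(B(s))\ \ge\ \sum_{x,y}\nu_i(y)r_s(x,y)\ \ge\ t_i\,\sigma(s)/\tau_i.
\end{equation}

Set $a_s=0$ for $s\notin\cS_0$, and otherwise define
\[
a_s(x,\sh)=p^{i(s)}(x)\frac{Q_{i(s)}(\sh)\I{\sh\in B(s)}}{Q_{i(s)}(B(s))},\qquad
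b_y(x,\sh)=\sum_i\frac{K_i}{t_i}\,r^i(x,y)Q_i(\sh).
\]
Then $|a_s|\le1$ and $|b_y|\le K$. For $i=i(s)$ and $\sh\in B(s)$, the inequality $p^i(x)\ge r^i(x,y)$ gives
\[
h\big(a_s(x,\sh),b_y(x,\sh)\big)\ge r^i(x,y)\,Q_i(\sh)\,h\big(1/Q_i(B(s)),\,K_i/t_i\big).
\]
Multiply by $P(y|x)$ and sum over $x$, $y$ and $\sh\in B(s)$. By \eqref{eq:ball} the result is at least
\[
\tau_i\,h\big(1,K_iQ_i(B(s))/t_i\big)\ge h\big(\tau_i,K_i\sigma(s)\big)=\frac{\sigma(s)}{\sigma(s)/\tau_i+1/K_i}.
\]
Lemma~\ref{lem:pml} completes the proof.
\end{IEEEproof}

\begin{corollary}\label{cor:two}
Suppose $\psi_\LP\ge v>0$, and let $\lambda=\frac1K\ln\frac1v$. For every $\rho>1$ and integer $n\ge1$,
\begin{align}
\psi_K&\ge\frac{v-\rho^{-n}}{\rho+n/K},\label{eq:geo}\\
\psi_K&\ge v\left(1-5\sqrt\lambda-3/K\right).\label{eq:quad}
\end{align}
\end{corollary}
\begin{IEEEproof}
By \eqref{eq:sigma} and scaling there is an admissible $r$ with $\E[\sigma(S)]=v$.

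For \eqref{eq:geo}, take $\tau_i=\rho^{-i}$ and $K_i=K/n$ for $i\in[n]$. Each letter with $\sigma(s)\ge\rho^{-n}$ has an index with $\tau_i\le\sigma(s)\le\rho\tau_i$. The other letters contribute at most $\rho^{-n}$ to $v$. Now apply \eqref{eq:round}.

For \eqref{eq:quad}, put $L=\ln(1/v)$. If $L=0$, the choice $\tau_1=1$, $K_1=K$ gives $\psi_K\ge K/(K+1)$. Let $L>0$, $\delta=K^{-1/2}$ and $g_i=(\sqrt L+i\delta)^2$. Then
\[
\Gamma:=\sum_{i\ge0}\frac1{g_i}\le\frac1L+\frac1{\delta\sqrt L}.
\]
For $i\ge1$ take $\tau_i=e^{L-g_i}$ and $K_i=K/(\Gamma g_{i-1})$. If $\sigma(s)>0$, put $\ell(s)=L+\ln(1/\sigma(s))$ and choose $i=i(s)$ with $g_{i-1}\le\ell(s)<g_i$. Then $1\le\sigma(s)/\tau_i\le e^{g_i-g_{i-1}}$, so
\[
\frac1{\sigma(s)/\tau_i+1/K_i}\ge1-(g_i-g_{i-1})-\frac1{K_i}\ge1-2\delta\sqrt{\ell(s)}-\delta^2-\frac{\Gamma\ell(s)}K.
\]
Under the law $P(s)\sigma(s)/v$ the mean of $1/\sigma$ is at most $1/v$. By Jensen's inequality the mean of $\ell$ is at most $2L$. Thus \eqref{eq:round} gives
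\[
\psi_K/v\ge1-2\delta\sqrt{2L}-\delta^2-2L\Gamma/K\ge1-(2\sqrt2+2)\sqrt\lambda-3/K.
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
For large $\lambda$ use \eqref{eq:geo} with $\rho=\lambda/(\ln\lambda)^2$ and $n=\lceil\ln(\lambda/v)/\ln\rho\rceil$. Then $\rho^{-n}\le v/\lambda$ and $n/K\le1+(\lambda+\ln\lambda)/\ln\rho$. Hence $v/G_K(v)\le(1+o(1))\lambda/\ln\lambda$, uniformly in $K$. This also gives the upper bound in \eqref{eq:main2} for $\lambda$ above some universal $\lambda_0$.

Let $\lambda\le\lambda_0$. If $5\sqrt\lambda+3/K\le1/2$, then \eqref{eq:quad} gives $v/G_K(v)-1\le10\Delta$. Otherwise $\Delta\ge1/10$, while \eqref{eq:geo} with $\rho=2$ and $n=\lceil\log_2(2/v)\rceil$ gives $v/G_K(v)\le8+3\lambda_0$.
\end{IEEEproof}

\begin{remark}[Small excess distortion probability]
Let $\epsilon=\OPT(\DP)$. Since $v\ln(1/v)\le1-v$, \eqref{eq:quad} yields a code that uses $\log_2K$ additional bits and has
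\[
\Prb[d(S,\Sh)>\dbf]\le\epsilon+5\sqrt{\epsilon/K}+3/K.
\]
So $2\log_2(1/\delta)+O(1)$ bits bring any system within $\delta$ of the converse \eqref{eq:exact}. By \eqref{eq:main2} this many are needed in the worst case. For channel coding, $\log_2(1/\delta)$ bits suffice \cite{BF}.
\end{remark}

\section{Sharpness for LP and for All Efficiently Computable Converses}\label{sec:sharp}
Fix integers $n,K\ge1$, a number $\rho>1$ and $0<v\le\rho^{1-n}$. Put $w=v/n$ and
\begin{equation}\label{eq:Theta}
\Theta=w\max_{0\le\Lambda\le n}\Big\{K\big(1-e^{-\Lambda/K}\big)+\frac{n-\Lambda}\rho\Big\}<v.
\end{equation}
In computational statements a system is given by the rational tables $P(s)$ and $P(y|x)$ and the sets $B(s)$.

\begin{theorem}\label{thm:sharp}
We have $G_K(v)\le\Theta$. If $v$ and $\rho$ are rational and $0<\delta<v-\Theta$, it is NP-hard to distinguish systems with $\psi\ge v$ from systems with $\psi_K\le\Theta+\delta$.
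\end{theorem}

One construction proves both claims. It has $n$ classes of source letters, each worth $w$, and one reproduction can cover a letter from every class. The relaxation collects all $n$ rewards from each channel output. A code can do so only if its decoding regions for different classes are nested, and we make this depend on solving a labeling problem.

\subsection{Construction}
A \emph{game} is a biregular bipartite multigraph with sides $\cC$ and $\cJ$, finite label sets $\Sigma'$ and $\Sigma$, and a map $\pi_e:\Sigma\to\Sigma'$ for each edge. Labelings $A':\cC\to\Sigma'$ and $A:\cJ\to\Sigma$ satisfy the edge $e=(c,j)$ if $\pi_e(A(j))=A'(c)$. The game is \emph{satisfiable} if some labelings satisfy all edges, and \emph{$\gamma$-sound} if none satisfy more than a fraction $\gamma$. It is \emph{$\gamma$-mixing} if
\[
\E[F(j)F'(j')]\le\E[F(j)]\,\E[F'(j')]+\gamma\qquad\text{for all }F,F':\cJ\to[0,1],
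\]
where $c$ is uniform and $(c,j),(c,j')$ are independent uniform edges at $c$.

Given a game and an integer $N\ge2$, let $\cT=\bigcup_{i=1}^n[N]^i$ be the set of words of length at most $n$, and put $M_i=|\cJ|N^i$. Write $b_{\le i}$ for the length-$i$ prefix of a word $b$.

\emph{Source.} Class $i\in[n]$ consists of the $M_i$ letters $(j,\beta)\in\cJ\times[N]^i$, each of probability $w\rho^{i-1}/M_i$. We call $\beta$ the \emph{address} of the letter. The total mass is at most $v\rho^{n-1}\le1$. The remaining mass is placed on one letter that no reproduction covers.

\emph{Distortion.} Let $\cSh=\cJ^n\times[N]^n$. The reproduction $(j_1,\dots,j_n,\beta)$ covers exactly the $n$ letters $(j_i,\beta_{\le i})$.

\emph{Channel.} Draw $c\in\cC$ uniformly. For each $b\in\cT$ draw an independent uniform edge $e_b=(c,j_b)$ at $c$. Independently draw a uniform function $\theta:\Sigma'\to[N]^n$. Let $\mu$ be the law of $\omega=(c,(e_b)_{b\in\cT},\theta)$. The inputs of \emph{level} $i\in[n]$ are the triples $x=(j,a,b)\in\cJ\times\Sigma\times[N]^i$. To such an input attach the event
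\[
E_x=\{\omega:\ j_b=j,\ \ \theta(\pi_{e_b}(a))_{\le i}=b\},\qquad\mu(E_x)=1/M_i.
\]
With probability $\rho^{1-i}$ the output is drawn from $\mu(\cdot\,|E_x)$. Otherwise it is an erasure symbol, common to all inputs.

\begin{proposition}\label{prop:game}
This system has the following properties.
\begin{enumerate}
\item[(a)] If the game is satisfiable, then $\psi\ge v$.
\item[(b)] If every $\pi_e$ is a bijection, then $\psi_\LP\ge v$.
\item[(c)] For each $\delta>0$ there are $N$ and $\gamma>0$, not depending on the game, such that $\psi_K\le\Theta+\delta$ whenever the game is $\gamma$-sound and $\gamma$-mixing.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
(a) Let $A,A'$ satisfy all edges. Encode $(j,\beta)$ as $(j,A(j),\beta)$. Given $\omega$, compute $b=\theta(A'(c))$ and output $(j_{b_{\le1}},\dots,j_{b_{\le n}},b)$. This covers the source letter whenever there is no erasure. Hence $\psi\ge\sum_iw\rho^{i-1}\rho^{1-i}=v$.

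(b) For $s$ in class $i$ let $p_s$ be uniform on the $|\Sigma|M_i$ inputs of level $i$, and let every $q_y$ be uniform. For each $\omega$, exactly $|\Sigma|$ of these inputs have $\omega\in E_x$, one for each value of $\pi_{e_b}(a)$. They have $p_s$-mass $1/M_i=q_\omega(B(s))$, so $r_s(x,\omega)=p_s(x)\I{\omega\in E_x}$, extended by zero, is admissible. It has $\sigma(s)=\rho^{1-i}$, so $\psi_\LP\ge v$.

Part (c) is proved in Appendix~\ref{app:sound}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:sharp}]
Fix $\delta$, and take $N,\gamma$ from Proposition~\ref{prop:game}(c). Consider the game with one vertex on each side, $q\ge1/\gamma$ parallel edges $e\in\mathbb Z_q$, and $\pi_e(a)=a+e$ on $\mathbb Z_q$. It is $\gamma$-sound and $\gamma$-mixing, and its maps are bijections. Parts (b) and (c) give $G_K(v)\le\Theta+\delta$, and $\delta$ was arbitrary.

For the second claim we use the hardness of label cover: for each $\gamma>0$ there are fixed label sets for which it is NP-hard to distinguish satisfiable games from $\gamma$-sound games. This follows from the PCP theorem \cite{ALMSS} and parallel repetition \cite{Raz}; see \cite{Fei} for the biregular form.

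Mixing can be enforced by a product construction, in the manner of \cite{Mos}. Let $m=\lceil1/\gamma\rceil$, and replace $\cJ$ by $\cJ^m$ and $\Sigma$ by $\Sigma^m$. A new edge at $c$ consists of an old edge $e=(c,j)$, a position $l\in[m]$ and a tuple with $j$ in position $l$. Its map applies $\pi_e$ to the $l$th label. Biregularity and satisfiability are preserved. So is soundness: a labeling of tuples gives a random labeling of $\cJ$ with the same expected value, by placing $j$ at a random position of a random tuple. For $F:\cJ^m\to[0,1]$, let $F_l$ be its conditional expectation given coordinate $l$. The centered functions $F_l$ are orthogonal, so
\[
\Var(\E[F\,|\,c])\le\frac1m\sum_l\Var(F_l)\le\frac{\Var(F)}m\le\gamma.
\]
By the Cauchy--Schwarz inequality the new game is $\gamma$-mixing.

Since $n,N,m$ and the label sets are constants, the system is constructed in polynomial time. Parts (a) and (c) complete the reduction.
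\end{IEEEproof}

\subsection{Consequences}
\begin{IEEEproof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Put $L=\ln(1/v)=K\lambda$. If $\lambda\ge e$, take $\rho=\lambda$ and $n=\lfloor L/\ln\lambda\rfloor+1$. Then $v\le\rho^{1-n}$ and $\Theta/v\le K/n+1/\rho$, so
\[
\frac v{G_K(v)}\ge\frac{\lambda}{1+\ln\lambda}.
\]
The right side is at least $e/2>1$. This proves the lower bound in \eqref{eq:main1}, and that in \eqref{eq:main2} for $\lambda\ge e$.

Let $\lambda<e$ and $n=\lfloor\sqrt{LK}\rfloor+1$, so that $\max\{\sqrt\lambda,1/K\}\le n/K<4$. Take $\rho=e^{L/(n-1)}$ if $n\ge2$, and $\rho=2$ if $n=1$. With $\chi(t)=t-1+e^{-t}$,
\[
\frac v{G_K(v)}-1\ \ge\ 1-\frac\Theta v=\frac1n\min_{0\le\Lambda\le n}\Big\{K\chi(\Lambda/K)+(n-\Lambda)(1-1/\rho)\Big\}.
\]
The function $\chi$ is increasing on $[0,\infty)$, and $\chi(t)\ge t^2/4$ on $[0,2]$. So values $\Lambda\ge n/2$ give at least $n/(16K)$. Values $\Lambda<n/2$ give at least $(1-1/\rho)/2$. This equals $1/4$ if $n=1$. If $n\ge2$, then $\rho\ge e^{\sqrt\lambda}$ and $\sqrt\lambda\ge1/K$. In every case we obtain a universal positive multiple of $\sqrt\lambda+1/K$, and hence of $\Delta$.
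\end{IEEEproof}

\begin{corollary}[No efficient converse does better]\label{cor:any}
Let $\bar\psi\ge\psi$ be any bound computable in polynomial time from the system. Unless ${\rm P}={\rm NP}$, the lower bounds in \eqref{eq:main1} and \eqref{eq:main2} remain valid for rational $v$ when $\bar\psi$ replaces $\psi_\LP$ in \eqref{eq:G}.
\end{corollary}
\begin{IEEEproof}
Let $\rho$ be rational. If every system with $\bar\psi\ge v$ had $\psi_K>\Theta+\delta$, then testing $\bar\psi\ge v$ would solve the NP-hard problem of Theorem~\ref{thm:sharp}. So the new infimum is at most $\Theta$. Continuity of $\Theta$ extends this to real $\rho$, and the preceding proof applies.
\end{IEEEproof}

\section{Tightness for an Arbitrary Distortion Measure}\label{sec:gen}
Now let $\kappa=1-u$ be any loss with values in $[0,1]$. Define $\Phi(m)=m(1+\ln\frac1m)$ for $0<m\le1$, with $\Phi(0)=0$ and $\Phi(m)=1$ for $m>1$.

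\begin{theorem}[Expected distortion]\label{thm:gen}
Every system satisfies
\begin{align}
\psi_\LP&\le\Phi(\psi)+\tfrac32\psi,\label{eq:gen1}\\
\psi_\LP&\le\Phi\big((1+1/K)\,\psi_K\big)\qquad\text{for all }K\ge1.\label{eq:gen2}
\end{align}
Conversely, for every $m\in(0,1)$, $K\ge1$ and $\delta>0$, there is a system with $\psi_K\le m+\delta$ and $\psi_\LP\ge\Phi(m)-\delta$.
\end{theorem}

The systems of the last statement are constructed in Appendix~\ref{app:bc}. Both inequalities follow from one lemma, which we set up next.

\subsection{Lagrange multipliers for the matching rule}
Fix $m>\psi_K$. By Lemma~\ref{lem:pml}, the maximum of the concave function $J$ subject to $|a_s|\le1$ and $|b_y|\le K$ is less than $m$. Slater's condition holds and $J$ is positively homogeneous. Lagrange duality therefore gives $\alpha(s),z(y)\ge0$, with $\sum_s\alpha(s)+K\sum_yz(y)$ equal to this maximum, such that
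\begin{equation}\label{eq:price}
J(a,b)\le\sum_s\alpha(s)|a_s|+\sum_yz(y)|b_y|\qquad\text{for all }a,b\ge0.
\end{equation}
Increase the multipliers so that all are positive and $A+KZ=m$, where $A=\sum_s\alpha(s)$ and $Z=\sum_yz(y)$. Put $\nu=z/Z$.

Let $W$ be optimal in \eqref{eq:lp}. For the rest of this section, draw $S\sim\alpha/A$ and $Y\sim\nu$ independently, and then $(X,\Sh)\sim W_{S,Y}$. Define
\[
\xi=\frac{A\,P(S)\,u(S,\Sh)}{\alpha(S)},\qquad\eta=\frac{P(Y|X)}{\nu(Y)}.
\]
By the marginal constraints, $Y$ is independent of $(S,X)$, and $\Sh$ is independent of $S$ with law $Q=\sum_y\nu(y)q_y$. Also $\E[\eta\,|\,S]=1$ and $\psi_\LP=\E[\xi\eta]$.

\begin{lemma}\label{lem:dec}
Let $F,F'$ be bounded nonnegative random variables. Suppose that $(X',Y',F')$ is independent of $(S,\Sh,F)$, that $Y'\sim\nu$, and that $X'$ is independent of $Y'$. With $\eta'=P(Y'|X')/\nu(Y')$,
\[
\E[\xi\,\eta'\,h(F,F')]\le A\,\E[F]+Z\,\E[F'].
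\]
\end{lemma}
\begin{IEEEproof}
Let $p$ be the law of $X'$. In \eqref{eq:price} take
\[
a_s(x,\sh)=p(x)Q(\sh)\,\E[F\,|\,S=s,\Sh=\sh],\qquad b_y(x,\sh)=p(x)Q(\sh)\,\E[F'\,|\,X'=x,Y'=y].
\]
The right side becomes $A\E[F]+Z\E[F']$. The left side becomes $\E\big[\xi\eta'h(\E[F|S,\Sh],\E[F'|X',Y'])\big]$, which is at least $\E[\xi\eta'h(F,F')]$ by concavity of $h$.
\end{IEEEproof}

\subsection{Proofs of the two inequalities}
\begin{IEEEproof}[Proof of \eqref{eq:gen2}]
Let $u_s$ be the nonincreasing quantile function of $u(s,\Sh)$. After enlarging the probability space there is a variable $T$, uniform on $(0,1)$ given $S$, with $u(S,\Sh)=u_S(T)$. Put
\[
c_s(t)=\E[\eta\,\I{T\le t}\,|\,S=s],\qquad c(t)=\max_sc_s(t),\qquad\bar u(t)=\sum_sP(s)u_s(t).
\]
The function $c$ is continuous and nondecreasing from $0$ to $1$. Since each $u_s$ is nonnegative and nonincreasing,
\[
\psi_\LP=\sum_sP(s)\int u_s\,dc_s\le\int\bar u\,dc.
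\]
Fix $t\in(0,1)$ and $s^*$ with $c_{s^*}(t)=c(t)$. Let $(X',Y',T')$ be an independent draw from the law of $(X,Y,T)$ given $S=s^*$. Apply Lemma~\ref{lem:dec} with $F=\I{T\le t}$ and $F'=K\I{T'\le t}$. Since $\E[\xi F]\ge t\bar u(t)$, we get
\[
\frac K{K+1}\,t\,\bar u(t)\,c(t)\le(A+KZ)t=mt.
\]
With $m'=(1+1/K)m$ it follows that $\psi_\LP\le\int_0^1\min\{1,m'/c\}\,dc=\Phi(m')$. Let $m\downarrow\psi_K$.
\end{IEEEproof}

For $K=1$ and small $\psi$, \eqref{eq:gen2} loses a factor of two. The next argument removes this loss.

\begin{IEEEproof}[Proof of \eqref{eq:gen1}]
The case $\psi=1$ is trivial. Take $K=1$ and $\psi<m<1$, so that $A+Z=m$.

\emph{Step 1: truncation.} By continuity there is $\theta>0$ with $\max_x\sum_y(P(y|x)-\theta\nu(y))^+=A$. Since $u\le1$, we have $\E[\xi(\eta-\theta)^+]\le A$. Let $x_0$ attain the maximum, and put $\cY_0=\{y:P(y|x_0)>\theta\nu(y)\}$ and $t=\nu(\cY_0)>0$. Then $P(\cY_0|x_0)=A+\theta t$. Apply Lemma~\ref{lem:dec} with
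\[
X'=x_0,\qquad F=\I{\xi>1},\qquad F'=\frac A{\theta t}\I{Y'\in\cY_0}.
\]
It gives $A\E[\xi F]\le A\E[F]+ZA/\theta$, that is, $\theta\E[(\xi-1)^+]\le Z$. Since $\xi\eta\le\xi(\eta-\theta)^++\theta(\xi-1)^++\eta\min\{\xi,1\}$,
\begin{equation}\label{eq:trunc}
\psi_\LP\le m+\widetilde\E[\min\{\xi,1\}].
\end{equation}
Here $\widetilde\E[\,\cdot\,]=\E[\eta\,\cdot\,]$ is expectation under a probability law $\widetilde\Prb$ on the finite set $\Omega$ of values $\omega$ of $(S,X,Y,\Sh)$ with $\eta>0$.

\emph{Step 2: a fixed point.} For $F:\Omega\to(0,\infty)$ define
\[
D(\omega)=\sum_{\omega'\in\Omega}\widetilde\Prb(\omega')\frac{F(\omega')}{F(\omega)+F(\omega')}\in[0,1].
\]
The map $F\mapsto\eta/\max\{D,m\}$ is continuous and sends the box $\{\eta\le F\le\eta/m\}$ into itself. By Brouwer's theorem it has a fixed point $F$. Extend $F$ by zero outside $\Omega$, and apply Lemma~\ref{lem:dec} with an independent copy of $(X,Y,F)$. This gives $\E[\xi FD]\le m\E[F]$, that is,
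\[
\widetilde\E\big[\xi\min\{1,D/m\}\big]\le\widetilde\E\big[m/\max\{D,m\}\big].
\]
Since $\min\{\xi,1\}\le\xi\min\{1,D/m\}+(1-D/m)^+$, we obtain
\begin{equation}\label{eq:zeta}
\widetilde\E[\min\{\xi,1\}]\le\widetilde\E[\zeta(D)],\qquad\zeta(t)=\begin{cases}2-t/m,&0\le t\le m,\\ m/t,&m\le t\le1.\end{cases}
\end{equation}

\emph{Step 3: Landau's inequality.} The fractions in the definition of $D$ for $(\omega,\omega')$ and $(\omega',\omega)$ sum to one. Hence, as for the scores of a tournament \cite{Lan}, $\widetilde\E[D\,\I{\omega\in U}]\ge\widetilde\Prb(U)^2/2$ for every $U\subseteq\Omega$. Taking $U=\{D<a\}$ gives
\[
\widetilde\E[(a-D)^+]\le a\widetilde\Prb(U)-\widetilde\Prb(U)^2/2\le a^2/2=\int_0^1(a-t)^+dt\qquad(0\le a\le1).
\]
The function $\zeta$ is convex and decreasing, with Lipschitz derivative, and
\[
\zeta(t)=\zeta(1)+|\zeta'(1)|(1-t)^++\int_0^1\zeta''(a)(a-t)^+da.
\]
Therefore $\widetilde\E[\zeta(D)]\le\int_0^1\zeta(t)dt=m(\frac32+\ln\frac1m)$. With \eqref{eq:trunc} and \eqref{eq:zeta} this gives $\psi_\LP\le m(\frac52+\ln\frac1m)$. Let $m\downarrow\psi$.
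\end{IEEEproof}

\begin{remark}[Asymptotic tightness without regularity assumptions]
By \eqref{eq:gen1}, along any sequence of systems with $\psi>0$, we have $\psi\to0$ if and only if $\psi_\LP\to0$, and then $\ln\psi_\LP/\ln\psi\to1$. Thus DP proves every strong converse that is true, with the correct exponent. No memorylessness, stationarity or ergodicity is needed.
\end{remark}

\section{Conclusion}\label{sec:con}
The strongest converse implied by the relaxation of Jose and Kulkarni is matched by a code on every finite system. For excess distortion the worst-case ratio is asymptotic to $\ln(1/v)/\ln\ln(1/v)$, and no efficiently computable converse improves on this unless ${\rm P}={\rm NP}$. For an arbitrary distortion measure the worst-case ratio is $\ln(1/\psi)+O(1)$. We have not determined the exact value of $G_K(v)$ for fixed $K$ and $v$, nor the best additive constant in the latter ratio, which lies between $1$ and $5/2$.

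\appendices
\section{Proof of Proposition~\ref{prop:game}(c)}\label{app:sound}
Put $H=N|\cT|$ and $\gamma=1/(N|\cT|^2H^2)$. We show that $\psi_K\le\Theta+O(1/N)$, where implied constants depend only on $n$ and $K$. Fix a deterministic code. It assigns to each letter $s$ an input $x(s)$ and a noiseless symbol $k(s)$. Call a letter of class $i$ \emph{native} if its input has level $i$. Let $\Lambda_k$ be the sum of $1/M_i$ over the native letters with symbol $k$, where $i$ is the class of the letter. Put $\Lambda=\sum_k\Lambda_k\le n$.

\emph{Step 1: reduction to native letters.} We split the success probability into four parts.
\begin{itemize}
\item A reproduction covers source mass at most $1/N$. So the $K$ erased outputs contribute at most $K/N$.
\item If a letter of class $i$ uses a level below $i$, then $P(\omega|x(s))\le M_i\mu(\omega)/N$. The reproduction chosen at $(\omega,k)$ covers one letter per class. So unerased outputs from such letters contribute at most $K\sum_iw\rho^{i-1}/N\le K/N$.
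\item If a letter of class $i$ uses a level above $i$, it escapes erasure with probability at most $\rho^{-i}$. So unerased outputs from such letters contribute at most $w(n-\Lambda)/\rho$.
\item A native letter has $P(s)P(\omega|x(s))=w\mu(\omega)\I{\omega\in E_{x(s)}}$.
\end{itemize}
From now on $\omega\sim\mu$. Call a native letter \emph{hit} if $\omega\in E_{x(s)}$. Let $U_k$ be the event that some native letter with symbol $k$ is hit. Let $V$ be the event that two hit letters lie in different classes and the address of one is a prefix of the address of the other. Outside $V$, no reproduction covers two hit letters. Hence the success probability is at most
\begin{equation}\label{eq:split}
w\sum_k\mu(U_k)+wnK\mu(V)+w(n-\Lambda)/\rho+2K/N.
\end{equation}

\emph{Step 2: soundness.} Call a native letter with input $(j,a,b)$ \emph{active} if $j_b=j$. Call $b$ its \emph{word} and $\pi_{e_b}(a)$ its \emph{key}. These notions do not involve $\theta$. A native letter is hit exactly when it is active and its word is a prefix of $\theta(\text{key})$.

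Let $\cB$ be the event that more than $H$ letters are active, or that two active letters with different words have the same key. The expected number of active letters is at most $\sum_iM_i/|\cJ|=|\cT|$. So the first possibility has probability at most $1/N$.

For each $b$ and $j$, choose $A_b(j)$ independently and uniformly among the labels $a$ for which $(j,a,b)$ is the input of a native letter, and arbitrarily if there is none. Fix $b\ne b'$. If at most $H$ letters are active and two of them, with words $b$ and $b'$, share a key, then
\[
\pi_{e_b}(A_b(j_b))=\pi_{e_{b'}}(A_{b'}(j_{b'}))
\]
holds with conditional probability at least $H^{-2}$. The right side defines a random label of $c$, independent of $e_b$ given $c$. By soundness, the equality has probability at most $\gamma$. Summing over $b,b'$ gives
\[
\mu(\cB)\le1/N+|\cT|^2H^2\gamma=2/N.
\]

\emph{Step 3: the events $U_k$.} Condition on $(c,(e_b))$ outside $\cB$. An active letter of class $i$ is hit with probability $N^{-i}$. Active letters with the same key are hit together, and different keys behave independently. Let $\widehat\Lambda_k$ be the sum of $N^{-i}$ over the active letters with symbol $k$. Since $1-t\ge e^{-tN/(N-1)}$ for $0\le t\le1/N$, the conditional probability of $U_k$ is at most $1-\exp(-\widehat\Lambda_kN/(N-1))$. We have $\E[\widehat\Lambda_k]=\Lambda_k$. Jensen's inequality, applied first to $\widehat\Lambda_k$ and then to the sum over $k$, yields
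\[
\sum_k\mu(U_k)\le K\big(1-e^{-\Lambda/K}\big)+O(1/N).
\]

\emph{Step 4: the event $V$.} Let $F_{\beta,b}(j)$ be the number of native letters with address $\beta$ and an input of the form $(j,\cdot,b)$, truncated at $H$. There are $|\cJ|$ letters with address $\beta$, so $\sum_b\E[F_{\beta,b}(j_b)]\le1$. Outside $\cB$, active letters of classes $i<i'$ have different keys, so both are hit with conditional probability $N^{-i-i'}$. By the union bound and mixing, these two classes contribute to $\mu(V\setminus\cB)$ at most
\[
N^{-i-i'}\sum_{\beta\in[N]^{i'}}\ \sum_{b\in[N]^i,\ b'\in[N]^{i'}}\E\big[F_{\beta_{\le i},b}(j_b)\,F_{\beta,b'}(j_{b'})\big]\le N^{-i}\big(1+|\cT|^2H^2\gamma\big)\le\frac2N.
\]
Thus $\mu(V)=O(1/N)$. Substituting in \eqref{eq:split} and comparing with \eqref{eq:Theta} gives $\psi_K\le\Theta+O(1/N)$. \hfill$\blacksquare$

\section{The Extremal Systems of Theorem~\ref{thm:gen}}\label{app:bc}
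Let $n,N\ge2$. For $l\in[n]$ put $c_l=m^{(l-1)/(n-1)}$ and $u_l=m/c_l$, and put $u_0=0$. The source is uniform on $\cS=\cSh=[N]^n$. Let $u(s,\sh)=u_l$, where $l$ is the length of the longest common prefix of $s$ and $\sh$. The channel has $N^n$ inputs. It draws a state $I\in[n]$ with $\Prb[I\ge l]=c_l$, independently of the input. It outputs $I$ together with a uniformly random set $\omega\subseteq\cX$ of size $N^{n-I}$ that contains the input.

\emph{The LP value.} Let $p_s$ and $q_y$ be uniform. For $y=(i,\omega)$, the events $\{X\in\omega\}$ and $\{\Sh_{\le i}=s_{\le i}\}$ both have probability $N^{-i}$, so they can be coupled to coincide. Therefore
\[
\psi_\LP\ge\E[u_I]=m+m(n-1)\big(1-m^{1/(n-1)}\big).
\]
This tends to $\Phi(m)$ as $n\to\infty$. Fix $n$ so that it exceeds $\Phi(m)-\delta$.

\emph{The value of a code.} Put $\varepsilon=N^{-1/3}$ and fix an encoder $f:\cS\to\cX\times[K]$ and a decoder. Let $\pi(x,k)=\Prb[f(S)=(x,k)]$. Then
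\[
\E[u(S,\Sh)]=\sum_{l,i\in[n]}(u_l-u_{l-1})\,\Prb[I=i]\sum_{x,k}\Gamma_{l,i}(x,k),
\]
where $\Gamma_{l,i}(x,k)=\Prb[f(S)=(x,k),\ \Sh_{\le l}=S_{\le l}\,|\,I=i]\le\pi(x,k)$. The weights of the pairs $(l,i)$ sum to one. For each $(l,i)$ we divide the pairs $(x,k)$ into three cases.

Case 1: $\pi(x,k)\ge N^{-l}/\varepsilon$. Given $f(S)$, the reproduction is independent of $S$. So $\Gamma_{l,i}(x,k)\le N^{-l}\le\varepsilon\pi(x,k)$, and this case contributes at most $\varepsilon$.

Case 2: $\pi(x,k)\le\varepsilon^2N^{-i}$. Fix $k$, and let $\omega$ be uniform among all sets of size $N^{n-i}$. For $\beta\in[N]^l$ put
\[
Z_\beta=N^i\sum_x\I{x\in\omega}\,\Prb[S_{\le l}=\beta,\ f(S)=(x,k)],
\]
where the sum is over the inputs in this case. The corresponding terms $\Gamma_{l,i}(x,k)$ sum to at most $\E[\max_\beta Z_\beta]$. We have $\E[Z_\beta]\le N^{-l}$. The indicators are negatively correlated, so $\sum_\beta\Var(Z_\beta)\le N^i\sum_x\pi(x,k)^2\le\varepsilon^2$, again summing over the inputs in this case. Hence $\E[\max_\beta Z_\beta]\le1/N+\varepsilon$, and this case contributes at most $K(1/N+\varepsilon)$.

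Case 3: $\varepsilon^2N^{-i}<\pi(x,k)<N^{-l}/\varepsilon$. This forces $N^{l-i}<N$, that is, $l\le i$. For given $(x,k)$, let $l^*$ be the largest $l$ with $\pi(x,k)<N^{-l}/\varepsilon$. Every $(l,i)$ for which $(x,k)$ falls in this case has $l\le l^*\le i$. So $(x,k)$ contributes at most $\pi(x,k)u_{l^*}c_{l^*}=\pi(x,k)m$ in total.

Altogether $\psi_K\le m+\varepsilon+K(1/N+\varepsilon)$, which is at most $m+\delta$ for large $N$. \hfill$\blacksquare$

\end{document}
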